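\documentclass[12pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{roadmap}[theorem]{Roadmap}

\newcommand{\R}{\mathrel{\mathcal{R}}}
\newcommand{\El}{\mathrel{\mathcal{L}}}
\newcommand{\Rp}{\mathrel{\mathcal{R}'}}
\newcommand{\Lp}{\mathrel{\mathcal{L}'}}
\newcommand{\Rs}{\mathrel{\mathcal{R}^*}}
\newcommand{\fits}{\mathrel{\triangleright}}
\newcommand{\IX}{\mathcal{I}_X}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\title{Straight left inverse quotients via partial bijections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subsemigroup $S$ of an inverse semigroup $Q$ is a \emph{straight left I-order} in $Q$ when each element of $Q$ has the form $a^{-1}b$, with $a,b\in S$ in a common $\mathcal{R}$-class of $Q$. Gould and Schneider characterised these semigroups by six conditions on the relations that $Q$ is to induce on $S$. We give a short, self-contained proof of their theorem. We do not multiply formal fractions. Instead we let $S$ act on them by partial bijections, and find $Q$ inside a symmetric inverse monoid.
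\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theory of quotients of semigroups begins with the theorem of Ore \cite{Ore} and Dubreil \cite{Dubreil}: the semigroups $S$ lying in a group $G$ with $G=S^{-1}S$ are the cancellative ones in which any two elements have a common left multiple. There are two standard ways to obtain $G$. One is to define a product on classes of pairs and check the group axioms. The other, due to Rees \cite{Rees} (see \cite[Section 1.10]{CP}), starts from the right translations of $S$, viewed as partial bijections, and passes to a group image of the inverse semigroup they generate.

Inverse semigroups take the place of groups in Clifford's work on bisimple inverse monoids \cite{Clifford}. The general notion was isolated by Ghroda and Gould \cite{GG}.

\begin{definition}
A subsemigroup $S$ of an inverse semigroup $Q$ is a \emph{left I-order} in $Q$ if $Q=\{a^{-1}b : a,b\in S\}$. It is \emph{straight} if
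\[Q=\{a^{-1}b : a,b\in S,\ a\R b \text{ in } Q\},\]
and in that case $Q$ is a \emph{semigroup of straight left I-quotients} of $S$.
\end{definition}

Ghroda and Gould determined when a left ample semigroup is a left I-order in its inverse hull \cite[Theorem 3.7]{GG}. Ghroda used classes of pairs to treat left I-orders in bisimple inverse $\omega$-semigroups \cite{Gh1}, and related straight left I-orders to left orders in groupoids \cite{Gh2}. Arbitrary straight left I-orders were then characterised by Gould and Schneider \cite[Theorem 3.7]{GS}. Their result also appears in Schneider's thesis \cite{Sch}, together with a second set of conditions involving a ternary relation.

The proof in \cite{GS} follows the first of the two routes above. The product of two formal fractions depends on a choice of common left multiple, so one must show that it is independent of that choice and of the representative of each factor. One then proves associativity and regularity, finds the idempotents and shows that they commute, and only afterwards embeds $S$.

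Our purpose is to prove the same result, stated below as Theorem~\ref{main}, without these verifications. We keep the set $X$ of formal fractions $[a,b]$ from \cite{GS}, but put no product on it. An element $c$ of $S$ acts on $X$ by
\[[a,b]\longmapsto[a,bc],\]
and it does so only when $[a,bc]$ is again a fraction. This rule involves no choices, and it embeds $S$ in the symmetric inverse monoid $\IX$. The quotients can then be formed in $\IX$, which is already an inverse semigroup.

The use of partial bijections goes back to Rees, and our action is modelled on the Wagner--Preston representation of the semigroup being sought. Building fractions first and obtaining their product by composing maps is also a familiar device in the localisation of rings. The closest argument known to us is the proof of \cite[Theorem 3.7]{GG}, whose closure calculation we use in Lemma~\ref{closed}. There $S$ acts on itself, which requires the intersection of two principal left ideals to be principal. Acting on $X$ removes any such requirement.

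Section~\ref{sec:obs} records two calculations in inverse semigroups. Section~\ref{sec:main} states and proves the theorem. In Section~\ref{sec:fractions} we recover, as a consequence, the product of fractions used in \cite{GS}. No result of the papers above is assumed; we need only the elementary theory of Green's relations and inverse semigroups, for which see \cite{Howie}. Maps are written on the right, and numbered references to \cite{GS} follow the arXiv version.

\section{Observations on inverse semigroups}\label{sec:obs}

In an inverse semigroup, $a\R b$ means that $aa^{-1}=bb^{-1}$, and $a\leq_{\mathcal{L}}b$ means that $a^{-1}a\leq b^{-1}b$. Both relations therefore restrict to the corresponding relations on any inverse subsemigroup. In $\IX$ the idempotents $aa^{-1}$ and $a^{-1}a$ are the identity maps of $\dom a$ and $\im a$. Thus $\mathcal{R}$ is equality of domains and $\leq_{\mathcal{L}}$ is inclusion of images.

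The following facts are \cite[Lemmas 3.3 and 3.6]{GS}; see also \cite[Lemma 2.6]{GG}. We include their proofs.

\begin{lemma}\label{inv}
Let $a,b,c,u,v,x$ be elements of an inverse semigroup, with $u\R v$. Then:
\begin{enumerate}[(i)]
\item $x\R xa\El a$ if and only if $x^{-1}x=aa^{-1}$;
\item $bc^{-1}=u^{-1}v$ if and only if $v\R vc=ub$ and $(ub)^{-1}ub=b^{-1}bc^{-1}c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The relation $x\R xa$ is equivalent to $x=xaa^{-1}$, and so to $x^{-1}x\leq aa^{-1}$. Dually, $xa\El a$ is equivalent to $aa^{-1}\leq x^{-1}x$.

(ii) Suppose that $bc^{-1}=u^{-1}v$, so that also $cb^{-1}=v^{-1}u$. As $uu^{-1}=vv^{-1}$, we obtain $v=ubc^{-1}$ and $u=vcb^{-1}$. Hence $v=vcc^{-1}\R vc$ and
\[ub=vcb^{-1}b=ubc^{-1}cb^{-1}b=ubc^{-1}c=vc.\]
Moreover $(ub)^{-1}ub=b^{-1}u^{-1}vc=b^{-1}bc^{-1}c$. Conversely, the stated conditions give $v=vcc^{-1}=ubc^{-1}$, whence
\[u^{-1}v=u^{-1}ubc^{-1}=b(ub)^{-1}(ub)c^{-1}=bb^{-1}bc^{-1}cc^{-1}=bc^{-1}.\qedhere\]
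\end{proof}

\section{The general case}\label{sec:main}

For elements of a semigroup $S$, write $a\Rs b$ if $a$ and $b$ are $\mathcal{R}$-related in some semigroup containing $S$. When this holds, $sa=ta$ is clearly equivalent to $sb=tb$, for all $s,t\in S$. Given a preorder $\leq_l$ on $S$, we denote its equivalence relation by $\mathcal{L}'$ and the class of $a$ by $L'_a$. The classes are partially ordered by $\leq_l$, and $\wedge$ refers to this order.

\begin{theorem}[Gould and Schneider]\label{main}
For binary relations $\mathcal{R}'$ and $\leq_l$ on a semigroup $S$, the following are equivalent.
\begin{enumerate}[(a)]
\item There is a semigroup $Q$ of straight left I-quotients of $S$ whose relations $\mathcal{R}$ and $\leq_{\mathcal{L}}$ restrict on $S$ to $\mathcal{R}'$ and $\leq_l$, respectively.
\item The relation $\mathcal{R}'$ is a left congruence, $\leq_l$ is a preorder for which $S/\mathcal{L}'$ is a meet semilattice, and the following conditions hold.
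\begin{itemize}
\item[(M1)] Given $\alpha,\beta\in S$, there are $\gamma,\delta\in S$ with
\[\gamma\Rp\delta\Rp\delta\beta=\gamma\alpha \quad\text{and}\quad L'_\alpha\wedge L'_\beta=L'_{\gamma\alpha}.\]
\item[(M2)] If $L'_\alpha\wedge L'_\beta=L'_\gamma$, then $L'_{\alpha\delta}\wedge L'_{\beta\delta}=L'_{\gamma\delta}$ for every $\delta\in S$.
\item[(M3)] $\alpha\beta\leq_l\beta$ for all $\alpha,\beta\in S$.
\item[(M4)] $\mathcal{R}'\subseteq\mathcal{R}^*$.
\item[(M5)] If $\gamma\Rp\gamma\alpha\Lp\alpha$ and $\delta\Rp\delta\beta\Lp\beta$, then $\gamma\Lp\delta$ is equivalent to $\alpha\Rp\beta$.
\item[(M6)] If $\alpha\Lp\beta\Lp\gamma\alpha=\gamma\beta$, then $\alpha=\beta$.
\end{itemize}
\end{enumerate}
\end{theorem}

We first deal with the forward implication, which is routine and is argued as in \cite{GS}. Assume (a). Then $\mathcal{R}'$ is a left congruence, $\leq_l$ is a preorder, and (M3) and (M4) are immediate. If $a\R b$ then $a^{-1}b\El b$, so $S$ meets every $\mathcal{L}$-class of $Q$. Hence $L'_a\mapsto a^{-1}a$ is an order isomorphism from $S/\mathcal{L}'$ onto the semilattice $E(Q)$ of idempotents.

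For (M1), write $\alpha\beta^{-1}=\gamma^{-1}\delta$ with $\gamma,\delta\in S$ and $\gamma\R\delta$, and apply Lemma~\ref{inv}(ii). Condition (M2) holds because $e\mapsto\delta^{-1}e\delta$ is an endomorphism of $E(Q)$ taking $\alpha^{-1}\alpha$ to $(\alpha\delta)^{-1}\alpha\delta$. By Lemma~\ref{inv}(i), the hypotheses of (M5) say that $\gamma^{-1}\gamma=\alpha\alpha^{-1}$ and $\delta^{-1}\delta=\beta\beta^{-1}$, and its conclusion follows. Finally, the hypotheses of (M6) give $\alpha=\gamma^{-1}\gamma\alpha=\gamma^{-1}\gamma\beta=\beta$.

From now on we assume (b). If $a\leq_l b$, then $L'_a\wedge L'_b=L'_a$, so (M2) gives $ac\leq_l bc$. Thus $\mathcal{L}'$ is a right congruence. We use this, and the fact that $\mathcal{R}'$ is a left congruence, without comment.

\begin{roadmap}\label{roadmap}
Write
\[x\fits a \quad\text{if}\quad x\Rp xa\Lp a.\]
In view of Lemma~\ref{inv}(i), this stands in for the equation $x^{-1}x=aa^{-1}$. Put
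\[\Sigma=\{(a,b)\in S\times S : a\Rp b\}.\]
An \emph{expansion} of $(a,b)\in\Sigma$ is a pair $(xa,xb)$ with $x\fits a$; it again lies in $\Sigma$. Write $(a,b)\sim(a',b')$ if the two pairs have a common expansion. This is the relation used in \cite{GS}, and we check in Lemma~\ref{equiv} that it is an equivalence. Let $X=\Sigma/{\sim}$, and let $[a,b]$ be the class of $(a,b)$. For $c\in S$ define a partial map $\rho_c$ of $X$ by
\[[a,b]\rho_c=[a,bc]\quad\text{whenever } b\Rp bc.\]
Lemma~\ref{bij} shows that $\rho_c\in\IX$. Lemma~\ref{embed} shows that $c\mapsto\rho_c$ is an embedding which induces $\mathcal{R}'$ and $\leq_l$. Lemma~\ref{closed} shows that the maps $\rho_a^{-1}\rho_b$ with $a\Rp b$ form the required semigroup $Q$.
\end{roadmap}

We begin with the properties of $S$ on which the action depends. Parts (i) and (ii) of the next lemma are essentially in \cite[Lemma 3.9]{GS}.

\begin{lemma}\label{tools}
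Let $a,b,x,y\in S$.
\begin{enumerate}[(i)]
\item If $a\leq_l b$, there are $u,v\in S$ with $u\fits a$ and $ua=vb\Rp v$; if $a\Lp b$, then also $v\fits b$. In particular, for every $a$ there is some $u\fits a$.
\item Suppose that $x\fits a$. Then $x\fits b$ if and only if $a\Rp b$.
\item If $x\Rp xab$, then $x\Rp xa$.
\item If $x\Rp xa=ya\Rp y$, then $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is (M1) in the case $L'_a\wedge L'_b=L'_a$.

(ii) If $x\fits b$, then $a\Rp b$ by (M5). If $a\Rp b$, choose $z\fits b$. Then $x\Lp z$ by (M5), so $x\Rp xa\Rp xb\Lp zb\Lp b$.

For the other two parts we make one observation: if $y\Rp ya$ and $xa\leq_l ya$, then there are $u,v\in S$ with
\begin{equation}\label{key}
u\Rp ux=vy \quad\text{and}\quad u\fits xa.
\end{equation}
Indeed, (M1) provides $u,v$ with $u\Rp ux=vy$ and $L'_x\wedge L'_y=L'_{ux}$. Then $uxa=vya\Rp vy\Rp u$, and (M2) gives $L'_{uxa}=L'_{xa}\wedge L'_{ya}=L'_{xa}$.

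(iii) Choose $y\fits a$. By (M3) we have $xa\leq_l a\Lp ya$, so we may take $u$ as in \eqref{key}. Now $u\Rp ux\Rp uxab$, and $uxab\Lp xab$ because $uxa\Lp xa$. Thus $u\fits xab$ as well as $u\fits xa$, and (ii) gives $xa\Rp xab\Rp x$.

(iv) Take $u,v$ as in \eqref{key}. Since $x\Rp xa\Rp y$, part (ii) gives $u\fits x$ and $u\fits y$. We have $uya=uxa=vya$, and $y\Rs ya$ by (M4), so $uy=vy=ux$. Hence $x\Lp ux=uy\Lp y$, and $x=y$ by (M6).
\end{proof}

\begin{lemma}\label{equiv}
The relation $\sim$ is an equivalence on $\Sigma$, and each pair is equivalent to its expansions.
\end{lemma}

\begin{proof}
Every pair has an expansion, by Lemma~\ref{tools}(i). An expansion of an expansion is an expansion, since $x\fits a$ and $y\fits xa$ give $yx\Rp yxa\Lp xa\Lp a$. It follows that $\sim$ is reflexive and that a pair is related to each of its expansions. Symmetry is clear.

For transitivity it now suffices to show that any two expansions $(xa,xb)$ and $(ya,yb)$ of $(a,b)$ have a common expansion. By (M5) we have $x\Lp y$, so Lemma~\ref{tools}(i) gives $ux=vy$ with $u\fits x$ and $v\fits y$. By Lemma~\ref{tools}(ii), $u\fits xa$ and $v\fits ya$. Thus $(uxa,uxb)=(vya,vyb)$ is a common expansion.
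\end{proof}

\begin{lemma}\label{bij}
For each $c\in S$, the map $\rho_c$ is a well-defined partial bijection of $X$, with
\[\im\rho_c=\{[a,b]\in X : b\leq_l c\}.\]
The conditions $b\Rp bc$ and $b\leq_l c$ depend only on the class $[a,b]$.
\end{lemma}

\begin{proof}
Let $(xa,xb)$ be an expansion of $(a,b)$. By Lemma~\ref{tools}(ii) we have $x\fits b$, so $x\Rp xb\Lp b$ and $xbc\Lp bc$. Hence $xb\leq_l c$ if and only if $b\leq_l c$, and by Lemma~\ref{tools}(ii) again,
\[xb\Rp xbc\iff x\fits bc\iff b\Rp bc.\]
This proves the last assertion.

Let $(a,b),(a',b')\in\Sigma$, with $b\Rp bc$ and $b'\Rp b'c$. Then $(a,bc)$ and $(a',b'c)$ lie in $\Sigma$. For any $x,y\in S$ we have $xb\Rp xbc$ and $yb'\Rp yb'c$, so Lemma~\ref{tools}(iv) gives
\[xb=yb'\iff xbc=yb'c.\]
The other requirements for a common expansion, namely $x\fits a$, $y\fits a'$ and $xa=ya'$, involve only the first coordinates. Therefore $[a,b]=[a',b']$ if and only if $[a,bc]=[a',b'c]$. Thus $\rho_c$ is well defined and injective.

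By (M3), the image of $\rho_c$ lies in the stated set. Conversely, let $[a,b]\in X$ with $b\leq_l c$. Lemma~\ref{tools}(i) gives $u\fits b$ and $ub=vc\Rp v$. Then $u\fits a$ and $ua\Rp ub\Rp v$, so
\[[a,b]=[ua,ub]=[ua,vc]=[ua,v]\rho_c.\qedhere\]
\end{proof}

\begin{lemma}\label{embed}
The map $c\mapsto\rho_c$ embeds $S$ in $\IX$. Moreover, for $a,b,c\in S$:
\begin{enumerate}[(i)]
\item $\rho_a\leq_{\mathcal{L}}\rho_b$ if and only if $a\leq_l b$;
\item if $L'_a\wedge L'_b=L'_c$, then $\rho_a^{-1}\rho_a\rho_b^{-1}\rho_b=\rho_c^{-1}\rho_c$;
\item $\rho_a\R\rho_b$ if and only if $a\Rp b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\rho_c\rho_d$ is defined at $[a,b]$ when $b\Rp bc\Rp bcd$, and $\rho_{cd}$ is defined there when $b\Rp bcd$. These conditions are equivalent by Lemma~\ref{tools}(iii), and both maps take the value $[a,bcd]$. So $\rho_c\rho_d=\rho_{cd}$.

Parts (i) and (ii) are read off from the images found in Lemma~\ref{bij}. For (i), note that $[a,a]\in\im\rho_a$; for (ii), that $\im\rho_a\cap\im\rho_b=\im\rho_c$.

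If $a\Rp b$, then $sa\Rp sb$ for all $s\in S$, so $\dom\rho_a=\dom\rho_b$. This is one half of (iii). Together with (i) and Lemma~\ref{inv}(i), it shows that
\begin{equation}\label{fit}
x\fits a\quad\text{implies}\quad\rho_x^{-1}\rho_x=\rho_a\rho_a^{-1}.
\end{equation}
Now suppose that $\rho_a\R\rho_b$, and choose $x\fits a$ and $y\fits b$. Then $\rho_x\El\rho_y$ by \eqref{fit}, so $x\Lp y$ by (i), and $a\Rp b$ by (M5).

Finally, suppose that $\rho_a=\rho_b$, so that $a\Lp b$ by (i). Choose $x\fits a$. Applying both maps to $[x,x]$ gives $[x,xa]=[x,xb]$. Hence there are $u,v$ with $u\fits x$, $ux=vx$ and $uxa=vxb$. Then
\[b\Lp a\Lp xa\Lp uxa=uxb,\]
and (M6) gives $a=b$.
\end{proof}

\begin{lemma}\label{closed}
The set $Q=\{\rho_a^{-1}\rho_b : (a,b)\in\Sigma\}$ is an inverse subsemigroup of $\IX$ containing $\rho_c$ for every $c\in S$.
\end{lemma}

\begin{proof}
Clearly $Q$ is closed under inversion. If $x\fits c$, then \eqref{fit} gives $\rho_c=\rho_x^{-1}\rho_{xc}\in Q$. Let $(a,b),(c,d)\in\Sigma$, and use (M1) to choose $u,v$ with
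\begin{equation}\label{ore}
u\Rp v\Rp vc=ub\quad\text{and}\quad L'_b\wedge L'_c=L'_{ub}.
\end{equation}
By Lemma~\ref{embed}, we may apply Lemma~\ref{inv}(ii) in $\IX$ to obtain $\rho_b\rho_c^{-1}=\rho_u^{-1}\rho_v$. Hence
\begin{equation}\label{prod}
(\rho_a^{-1}\rho_b)(\rho_c^{-1}\rho_d)=\rho_{ua}^{-1}\rho_{vd},
\end{equation}
and this lies in $Q$ because $ua\Rp ub=vc\Rp vd$.
\end{proof}

Identify each $c\in S$ with $\rho_c$. Since $Q$ is an inverse subsemigroup of $\IX$, Lemma~\ref{embed} shows that its relations $\mathcal{R}$ and $\leq_{\mathcal{L}}$ restrict on $S$ to $\mathcal{R}'$ and $\leq_l$. By its definition, $Q$ is then a semigroup of straight left I-quotients of $S$. This establishes (a) and proves Theorem~\ref{main}.\qed

\section{The product of fractions}\label{sec:fractions}

Although the proof did not need a product on $X$, it supplies one. The following shows that $Q$ is isomorphic to the semigroup constructed in \cite{GS}.

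\begin{corollary}
Assume condition (b) of Theorem~\ref{main}. Then $[a,b]\mapsto\rho_a^{-1}\rho_b$ is a bijection from $X$ onto $Q$. Consequently the rule
\[[a,b][c,d]=[ua,vd],\quad\text{with $u,v$ as in \eqref{ore},}\]
is well defined and makes $X$ an inverse semigroup isomorphic to $Q$.
\end{corollary}

\begin{proof}
Let $(a,b)\in\Sigma$ and $x\fits a$. By \eqref{fit},
\[\rho_{xa}^{-1}\rho_{xb}=\rho_a^{-1}\rho_x^{-1}\rho_x\rho_b=\rho_a^{-1}\rho_b,\]
so the map is well defined, and it is clearly onto. Also $[xa,x]\rho_a=[a,a]$ and $[xa,x]\rho_b=[a,b]$, so $\rho_a^{-1}\rho_b$ takes $[a,a]$ to $[a,b]$.

Suppose that $\rho_a^{-1}\rho_b=\rho_c^{-1}\rho_d$, where $(c,d)\in\Sigma$. Comparing domains gives $\im\rho_a=\im\rho_c$, so $a\Lp c$. Then $[a,a]=[c,c]$ by Lemma~\ref{tools}(i), and evaluating at this point gives $[a,b]=[c,d]$. The formula for the product is now \eqref{prod}.
\end{proof}

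\end{document}
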